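\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{natbib}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Approximate Stability in Many-to-Many Markets\\ with Arbitrary Complementarities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a factor of two, how much instability any given hospital
choice function can cause in matching with contracts. The answer is its
\emph{chain radius}, which measures how far its rejections are from growing
monotonically as its menu grows. Every market with substitutable doctors has an
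allocation at which the number of contracts each hospital would like to change
is at most twice its own radius. Conversely, every hospital can be placed among
substitutable agents so that, whenever they are content, this number is at least
its radius. Both constants are best possible. If enlarging a menu can revive at
most \(k\) of a hospital's \(n\) contracts, the worst-case instability is of
order \(k\log(2n/k)\), regardless of the rest of the market. Already for
\(k=1\), approximation by substitutable choices, cumulative offers, and
doctor-optimal selection can each lose order \(\sqrt n\). The existence proof
rests on a quantitative form of Tarski's fixed-point theorem.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Stable allocations exist in two-sided markets when agents regard contracts as
substitutes \citep{Kelso1982,Fleiner2003,Hatfield2005}. Much subsequent work
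asks how far this hypothesis can be relaxed. We consider many-to-many markets in
which doctors have substitutable choice functions, while hospitals may have
complementarities of any kind.

Our question is how unstable such a market can be. For an allocation \(Y\), let
\(\Gamma(Y)\) be the set of contracts that doctors would accept given \(Y\). The
\emph{instability} of \(Y\) at hospital \(h\) is
\[
\iota_h(Y):=\bigl|C_h(\Gamma(Y))\sd Y_h\bigr|,
\]
the number of contracts that \(h\) would add or drop if it could choose freely
from \(\Gamma(Y)\). An allocation that is individually rational for doctors and
has no instability at any hospital is stable.

The literature on maximal domains asks when instability can be made zero.
\citet{Hatfield2017} show that substitutability is a maximal domain for
existence in many-to-many markets with contracts. More is possible if each
doctor--hospital pair signs at most one contract
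\citep{Hatfield2008,Hatfield2010,Bando2021}, or if only pairwise stability is
required \citep{Guinazu2026}. In particular, \citet{Yang2026} shows that
unilateral substitutability yields a doctor-optimal stable allocation in unitary
many-to-many markets, and uses the theorem of \citet{Kasuya2021} to show that
the condition is maximal for that conclusion. These results say nothing about a
hospital outside the relevant domain. They do not distinguish a hospital that
misses substitutability by one contract from a hospital that misses it by a
thousand.

A second literature recovers exact or approximate stability from particular
structure. Examples are random markets with few couples \citep{Kojima2013},
continuum markets \citep{Azevedo2018,Che2019}, budget constraints
\citep{Kawase2018}, and the rounding of fractional solutions for couples
\citep{Nguyen2018} or for committees \citep{Song2026}. We instead look for a
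bound that applies to every choice function in every finite market, together
with a converse for every choice function.

Our first result provides such a bound. Substitutability says that a hospital's
rejection sets increase along every increasing sequence of menus. The
\emph{chain radius} \(\rho_h\) is the least \(r\) such that, along every such
sequence, the rejection sets can be made increasing by changing at most \(r\)
contracts in each. Different sequences may be corrected in mutually inconsistent
ways. We show that every market has an allocation that is individually rational
for doctors and satisfies
\[
\iota_h(Y)\leq 2\rho_h
\qquad\text{for every hospital }h.
\]
The bound at \(h\) involves no other hospital and does not depend on the size of
the market. Substitutable hospitals get exactly what they choose, however strong
the complementarities elsewhere.

Our second result is the converse. Any hospital can be placed in a market whose
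other agents are all substitutable, in such a way that it suffers instability at
least \(\rho_h\) whenever the other hospitals suffer none. Hence, the worst-case
instability \(\omega_h\) of a choice function satisfies
\[
\rho_h\leq\omega_h\leq 2\rho_h,
\]
and we show that neither constant can be improved. The sufficiency and
maximality of substitutability form the case of radius zero.

We then estimate the radius. Let \(\kappa_h\) be the largest number of rejected
contracts that \(h\) takes back when its menu is enlarged, and let \(n_h\) be
its number of possible contracts. The worst-case instability given these two
numbers is of order
\[
\kappa_h\log(2n_h/\kappa_h).
\]
The logarithm cannot be removed, even in many-to-one markets without contractual
terms. In order-theoretic language, we find the order of the error in the
fixed-point theorem of \citet{Tarski1955} when monotonicity may fail on a
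bounded number of coordinates.

This bound is out of reach of the usual methods. A hospital with \(\kappa_h=1\)
can be at distance of order \(\sqrt{n_h}\) from every substitutable choice
function. The best cumulative offer procedure has worst-case instability of
order \(\sqrt{n_h}\). Approximate doctor-optimality can also cost order
\(\sqrt{n_h}\). Existence, cumulative offers, and doctor-optimality come
together in \citet{Yang2026}, but existence is far more robust than the other
two.

The formulation of stability as a fixed point follows \citet{Adachi2000},
\citet{Fleiner2003}, \citet{Hatfield2005}, and \citet{Echenique2006}. Passing
from an ordered set to its chains in order to use topological fixed-point theory
is also an established idea \citep{Baclawski1979}, which \citet{Etessami2020}
apply to Tarski's theorem. Our step is to correct each chain separately and to
combine the corrections by a coordinatewise median. The halving argument behind
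the logarithm is in the spirit of the sortedness test of \citet{Ergun2000}. For
markets with money, \citet{Roughgarden2017} study a related robustness question
about valuations close to gross substitutes.

Section~\ref{sec:model} defines instability and the two measures of
complementarity. Section~\ref{sec:existence} proves the existence theorem and
its converse. Section~\ref{sec:bounded} treats bounded complementarities,
cumulative offers, and doctor-optimality. Section~\ref{sec:extensions} extends
the existence theorem to unitary markets, where radius zero becomes unilateral
substitutability, and to complementarities on both sides.
Section~\ref{sec:conclusion} concludes.

\section{Model and stability}
\label{sec:model}

\subsection{Environment and choice behavior}

Let \(D\), \(H\), and \(X\) be finite sets of doctors, hospitals, and contracts.
A contract \(x\) joins one doctor \(d(x)\) to one hospital. For \(S\subseteq X\)
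and \(a\in D\cup H\), let \(S_a\) be the set of contracts in \(S\) that involve
\(a\), and put \(n_a:=|X_a|\). Agent \(a\) chooses \(C_a(S)\subseteq S_a\), which
depends only on \(S_a\), and rejects \(R_a(S):=S_a\setminus C_a(S)\). A subscript
\(D\) or \(H\) denotes the union over one side of the market. The symbol \(\sd\)
denotes symmetric difference, and an \emph{increasing} sequence of sets may
contain repetitions.

A choice function is \emph{substitutable} if \(A\subseteq B\) implies
\(R_a(A)\subseteq R_a(B)\). It satisfies \emph{irrelevance of rejected contracts}
(IRC) if \(C_a(B)\subseteq A\subseteq B\) implies \(C_a(A)=C_a(B)\). It is
\emph{unitary} if it never selects two contracts with the same partner.

\begin{assumption}
\label{ass:main}
All choice functions satisfy IRC, and those of the doctors are substitutable.
\end{assumption}

We maintain Assumption~\ref{ass:main} everywhere except in
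Theorem~\ref{thm:two-sided}. As is well known, it makes doctor choices path
independent:
\[
C_D(A\cup B)=C_D(C_D(A)\cup B)
\qquad\text{for all }A,B\subseteq X.
\]

\subsection{Stability and instability}

An allocation \(Y\subseteq X\) is \emph{stable} if \(C_D(Y)=C_H(Y)=Y\) and there
is no nonempty \(Z\subseteq X\setminus Y\) with
\(Z\subseteq C_D(Y\cup Z)\cap C_H(Y\cup Z)\). Call \(Y\) \emph{admissible} if it
is individually rational for doctors, that is, if \(C_D(Y)=Y\). Put
\[
\Gamma(Y):=\{x\in X:x\in C_D(Y\cup\{x\})\}.
\]
An admissible allocation satisfies \(Y\subseteq\Gamma(Y)\).

\begin{definition}
The \emph{instability} of an admissible allocation \(Y\) at hospital \(h\) is
\(\iota_h(Y):=|C_h(\Gamma(Y))\sd Y_h|\).
\end{definition}

Small instability has both an ordinal and a cardinal interpretation. Write
\[
P_h:=Y_h\setminus C_h(\Gamma(Y)),
\qquad
N_h:=C_h(\Gamma(Y))\setminus Y_h,
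\]
so that \(\iota_h(Y)=|P_h|+|N_h|\).

\begin{proposition}[Meaning of instability]
\label{prop:meaning}
Let \(Y\) be admissible.
\begin{enumerate}
\item[(i)] \(Y\) is stable when each \(C_h\) is replaced by
\[
C_h'(S):=\bigl(C_h(S\cup N_h)\setminus N_h\bigr)\cup(S\cap P_h).
\]
In particular, \(Y\) is stable if \(\iota_h(Y)=0\) for all \(h\).
\item[(ii)] Suppose that \(C_h\) maximizes a utility function \(u_h\) that
changes by at most one when a contract is added or removed. If
\(Z\subseteq C_D(Y\cup Z)\) and \(S\subseteq(Y\cup Z)_h\), then
\(u_h(S)\leq u_h(Y_h)+\iota_h(Y)\).
\end{enumerate}
\end{proposition}

\begin{proof}
If \(Z\subseteq C_D(Y\cup Z)\), doctor substitutability gives
\(Z\subseteq\Gamma(Y)\). Put \(W:=C_h(\Gamma(Y))\). Whenever
\(Y_h\subseteq S\subseteq\Gamma(Y)_h\), we have
\(W\subseteq S\cup N_h\subseteq\Gamma(Y)_h\). By IRC, \(C_h(S\cup N_h)=W\), and
so \(C_h'(S)=Y_h\). This gives individual rationality and excludes blocking
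sets, which proves (i). In (ii), \(S\subseteq\Gamma(Y)_h\), so
\(u_h(S)\leq u_h(W)\leq u_h(Y_h)+|W\sd Y_h|\).
\end{proof}

In part (i), the hospital is asked to take on the extra contracts \(P_h\), and
the positions \(N_h\) are filled for it from outside the market. This is a
counterpart, for general choice functions, of the capacity adjustments of
\citet{Nguyen2018}. When hospitals are unitary, zero instability is equivalent
to stability \citep[Proposition~2]{Yang2026}. In general it is more demanding,
because a doctor may accept two contracts in \(\Gamma(Y)_h\) separately but not
together. This only strengthens our upper bounds. In all our lower bounds,
doctors are willing to sign any subset of \(\Gamma(Y)_h\) together.

\subsection{Two measures of complementarity}

\begin{definition}
The \emph{complementarity index} of agent \(a\) is
\[
\kappa_a:=\max_{A\subseteq B\subseteq X_a}|R_a(A)\setminus R_a(B)|.
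\]
The \emph{chain radius} \(\rho_a\) is the least integer \(r\) with the following
property: for all menus \(A_1\subseteq\cdots\subseteq A_T\subseteq X_a\), there
are sets \(Q_1\subseteq\cdots\subseteq Q_T\subseteq X_a\) such that
\[
|Q_t\sd R_a(A_t)|\leq r
\qquad\text{for }t=1,\ldots,T.
\]
\end{definition}

We call \((Q_t)\) a \emph{correction} of the rejections along \((A_t)\).
Replacing \(Q_t\) by \(Q_t\cap A_t\) keeps the sequence increasing and raises no
error, so we may assume that \(Q_t\subseteq A_t\). Sequences of two menus show
that
\begin{equation}
\label{eq:kappa-rho}
\kappa_a\leq2\rho_a.
\end{equation}
Each of the two measures is zero exactly when \(C_a\) is substitutable.

For example, suppose that contracts have costs in \(\{1,\ldots,w\}\), and that a
hospital goes down a priority list, taking each contract that still fits its
budget. Until its first rejection from a larger menu, it has spent at least as
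much as it would have from a smaller one, so no contract is revived. After that
rejection, less than \(w\) remains. Thus, \(\kappa_h\leq w-1\), whatever the
budget.

\section{Approximately stable allocations}
\label{sec:existence}

\subsection{A median fixed point}

Let \(E\) be a finite set, let \(T:=|E|+1\), and let \(\mathcal C\) be the set of
increasing sequences \(\mathbf S=(S_1,\ldots,S_T)\) of subsets of \(E\). The map
in the next lemma is arbitrary. In particular, its values at two sequences need
not agree where the sequences do.

\begin{lemma}[Median fixed point]
\label{lem:median}
For every map \(\Phi=(\Phi_1,\ldots,\Phi_T):\mathcal C\to\mathcal C\), there are
an index \(t\), a set \(S\subseteq E\), and a lottery \(\mu\) on \(\mathcal C\)
such that \(S_t=S\) for every \(\mathbf S\) in the support of \(\mu\), and
\[
\Pr\nolimits_\mu[x\in\Phi_t(\mathbf S)]\geq\tfrac12\quad\text{if }x\in S,
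\qquad
\Pr\nolimits_\mu[x\in\Phi_t(\mathbf S)]\leq\tfrac12\quad\text{if }x\notin S.
\]
Consequently, for all \(F,G\subseteq E\),
\begin{equation}
\label{eq:median}
|(S\sd F)\cap G|\leq2\,\mathbb E_\mu\bigl|(\Phi_t(\mathbf S)\sd F)\cap G\bigr|.
\end{equation}
\end{lemma}

\begin{proof}
Regard \(z\in[0,T+1]^E\) as a vector of arrival times. Let \(\mathcal C(z)\)
consist of the sequences with
\[
\{x:z_x<t\}\subseteq S_t\subseteq\{x:z_x\leq t\}
\qquad\text{for }t=1,\ldots,T.
\]
This set is nonempty, and \(\{z:\mathbf S\in\mathcal C(z)\}\) is closed for each
\(\mathbf S\). Hence, the correspondence that assigns to \(z\) the set
\(\Delta(\mathcal C(z))\) of lotteries on \(\mathcal C(z)\) has nonempty convex
values and a closed graph.

For a lottery \(\mu\) on \(\mathcal C\), put
\(p_x(t):=\Pr_\mu[x\in\Phi_t(\mathbf S)]\). This probability is continuous in
\(\mu\) and nondecreasing in \(t\). Let \(M_x(\mu)\) be the set of
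\(y\in[0,T+1]\) such that, for all \(t\in\{1,\ldots,T\}\),
\[
t<y\ \Longrightarrow\ p_x(t)\leq\tfrac12,
\qquad
t>y\ \Longrightarrow\ p_x(t)\geq\tfrac12.
\]
Equivalently, \(y\) is at least every \(t\) with \(p_x(t)<\frac12\) and at most
every \(t\) with \(p_x(t)>\frac12\). Since \(p_x\) is nondecreasing,
\(M_x(\mu)\) is a nonempty interval. The graph of \(M_x\) is closed, because a
failure of either implication is described by strict inequalities.

By the theorem of \citet{Kakutani1941}, the correspondence
\[
(z,\mu)\longmapsto\Bigl(\prod_{x\in E}M_x(\mu)\Bigr)\times\Delta(\mathcal C(z))
\]
on \([0,T+1]^E\times\Delta(\mathcal C)\) has a fixed point \((z,\mu)\). Since
\(T>|E|\), some \(t\in\{1,\ldots,T\}\) differs from every \(z_x\). Put
\(S:=\{x:z_x<t\}\). Every sequence in \(\mathcal C(z)\) has \(S_t=S\), and
\(z_x\in M_x(\mu)\) gives the two probability bounds.

Finally, each \(x\in S\sd F\) belongs to \(\Phi_t(\mathbf S)\sd F\) with
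probability at least \(\frac12\). Summing over \(x\in(S\sd F)\cap G\) gives
\eqref{eq:median}.
\end{proof}

\subsection{Existence}

Think of \(Q\subseteq X\) as the set of contracts that hospitals have refused.
Define the resulting allocation and offers by
\[
Y(Q):=C_D(X\setminus Q),
\qquad
O(Q):=\{x\in X:x\in C_D((X\setminus Q)\cup\{x\})\}.
\]
The allocation \(Y(Q)\) is admissible by IRC, and \(O\) is increasing in \(Q\) by
doctor substitutability. The definitions and path independence give
\[
Y(Q)=O(Q)\setminus Q,
\qquad
\Gamma(Y(Q))=O(Q).
\]
Thus, \(C_h(\Gamma(Y(Q)))\) and \(Y(Q)_h\) are obtained from the same menu
\(O(Q)_h\) by removing \(R_h(O(Q))\) and \(Q_h\), respectively. It follows that
\begin{equation}
\label{eq:reduction}
\iota_h(Y(Q))\leq|Q_h\sd R_h(O(Q))|.
\end{equation}

\begin{theorem}[Approximate stability]
\label{thm:existence}
Every market has an admissible allocation \(Y\) such that
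\(\iota_h(Y)\leq2\rho_h\) for every hospital \(h\).
\end{theorem}

\begin{proof}
Take \(E=X\). For each \(\mathbf S\in\mathcal C\) and each hospital \(h\), the
menus \(O(S_1)_h,\ldots,O(S_T)_h\) are increasing. Fix a correction \((Q^h_t)\)
of the rejections of \(h\) along them, with error at most \(\rho_h\), and put
\[
\Phi_t(\mathbf S):=\bigcup_{h\in H}Q_t^h.
\]
Then \(\Phi\) maps \(\mathcal C\) into itself. Let \(t\), \(Q\), and \(\mu\) be
the index, set, and lottery given by Lemma~\ref{lem:median}. Every sequence in
the support of \(\mu\) has \(S_t=Q\), and therefore satisfies
\[
|\Phi_t(\mathbf S)_h\sd R_h(O(Q))|\leq\rho_h
\qquad\text{for every }h.
\]
Inequality \eqref{eq:median} with \(F=R_H(O(Q))\) and \(G=X_h\) gives
\(|Q_h\sd R_h(O(Q))|\leq2\rho_h\). By \eqref{eq:reduction}, \(Y(Q)\) is the
required allocation.
\end{proof}

A single error may set off a long sequence of rejections elsewhere in the
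market. The theorem shows that errors nevertheless need not accumulate across
hospitals. Each hospital bears only the cost of its own complementarities.

\subsection{Hospital-side maximality}

The chain radius is also a lower bound, for every choice function.

\begin{theorem}[Necessity of the chain radius]
\label{thm:necessity}
Let a hospital \(h\) have any contract set \(X_h\) and any choice function
\(C_h\) satisfying IRC. There is a market consisting of \(h\), two substitutable
hospitals \(e\) and \(f\), and substitutable doctors, in which every admissible
allocation \(Y\) satisfies
\[
\iota_e(Y)=\iota_f(Y)=0
\quad\Longrightarrow\quad
\iota_h(Y)\geq\rho_h.
\]
If the contracts in \(X_h\) involve distinct doctors, then all doctors in this
market have unit demand and each doctor--hospital pair has at most one contract.
\end{theorem}

The proof is in Appendix~\ref{app:necessity}. From a sequence of menus that is
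hard to correct, we construct a monotone rule that answers every set of
rejections with a menu at which those rejections are far from the choice of
\(h\). Hospitals \(e\) and \(f\) then implement the rule. As in
\citet{Hatfield2017}, maximality is relative to all substitutable agents.
Hospital \(e\) need not have unit demand or satisfy the law of aggregate demand.

Define the \emph{worst-case instability} \(\omega_h\) of \(C_h\) as the least
\(s\) with the following property: every market that contains \(h\), and whose
other hospitals are substitutable, has an admissible allocation with instability
at most \(s\) at \(h\) and zero elsewhere.

\begin{corollary}[Worst-case instability]
\label{cor:characterization}
Every hospital choice function satisfies
\[
\rho_h\leq\omega_h\leq2\rho_h.
\]
For every \(r\geq1\), there are choice functions of radius \(r\) with
\(\omega_h=r\) and with \(\omega_h=2r\).
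\end{corollary}

The inequalities restate Theorems~\ref{thm:existence} and~\ref{thm:necessity}.
The two examples are in Appendix~\ref{app:examples}.

\section{Bounded complementarities}
\label{sec:bounded}

\subsection{The logarithmic bound}

The index \(\kappa_h\) compares only two menus at a time. It determines the
radius up to a logarithmic factor.

\begin{lemma}[Correction by halving]
\label{lem:halving}
Let \(j,k\geq1\) be integers and let \(|E|\leq2^jk\). If
\(R_1,\ldots,R_T\subseteq E\) satisfy \(|R_t\setminus R_u|\leq k\) whenever
\(t<u\), then there are \(Q_1\subseteq\cdots\subseteq Q_T\subseteq E\) with
\(|Q_t\sd R_t|\leq2jk\) for all \(t\).
\end{lemma}

The proof is in Appendix~\ref{app:halving}.

\begin{theorem}[Instability under bounded complementarities]
\label{thm:log}
Every market has an admissible allocation \(Y\) such that \(\iota_h(Y)=0\) for
each substitutable hospital and
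\[
\iota_h(Y)\leq4\kappa_h\Bigl\lceil\log_2\frac{n_h}{\kappa_h}\Bigr\rceil
\]
for each other hospital. Conversely, for all \(k,L\geq1\), there is a
many-to-one market with a substitutable hospital \(f\) and a hospital \(h\) with
\(\kappa_h=k\) and \(n_h=2k(2^L-1)\), in which every admissible allocation
satisfies
\[
\iota_h(Y)+\iota_f(Y)\geq kL>k\Bigl(\log_2\frac{n_h}{k}-1\Bigr).
\]
\end{theorem}

\begin{proof}
If \(h\) is not substitutable, then \(1\leq\kappa_h<n_h\), and
Lemma~\ref{lem:halving} gives
\(\rho_h\leq2\kappa_h\lceil\log_2(n_h/\kappa_h)\rceil\). The upper bound now
follows from Theorem~\ref{thm:existence}. The market for the lower bound is
constructed in Appendix~\ref{app:examples}.
\end{proof}

The lower bound holds even if part of the instability may be shifted to the
substitutable hospital. Together with \eqref{eq:kappa-rho} and
Corollary~\ref{cor:characterization}, the upper bound yields an exact criterion
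for large hospitals. Along any sequence of choice functions,
\[
\omega_h/n_h\to0
\quad\Longleftrightarrow\quad
\kappa_h/n_h\to0.
\]
This is consistent with \citet{Che2019}, who allow large complementarities but
require choices to be continuous. Substitutable hospitals need not respond
continuously to their offers.

The same argument gives a statement that does not mention matching.

\begin{corollary}[Tarski's theorem for almost monotone maps]
\label{cor:tarski}
Let \(1\leq k<|E|\), and let \(F:2^E\to2^E\) satisfy
\(|F(A)\setminus F(B)|\leq k\) whenever \(A\subseteq B\). Then some
\(S\subseteq E\) satisfies
\[
|S\sd F(S)|\leq4k\lceil\log_2(|E|/k)\rceil.
\]
If \(|E|=k(2^L-1)\), some such map has \(|S\sd F(S)|\geq kL\) for every \(S\).
\end{corollary}

\begin{proof}
Let \(\Phi(\mathbf S)\) be the correction of \(F(S_1),\ldots,F(S_T)\) given by
Lemma~\ref{lem:halving}. Apply Lemma~\ref{lem:median}, and use \eqref{eq:median}
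with the sets \(F(S)\) and \(G=E\). The map for the lower bound is the one
constructed for Theorem~\ref{thm:log} in Appendix~\ref{app:examples}.
\end{proof}

One might try to prove Theorem~\ref{thm:log} by replacing each hospital with a
nearby substitutable one. No such hospital need exist.

\begin{proposition}[Distance from substitutability]
\label{prop:far}
For every prime \(q\), there is a hospital with \(n_h=2q^2\) and
\(\kappa_h=\rho_h=1\) such that every substitutable choice function differs from
\(C_h\) by at least \(q/2\) contracts on some menu.
\end{proposition}

The proof is in Appendix~\ref{app:examples}. This hospital has
\(\omega_h\leq2\), although its distance from the substitutable domain is at
least \(\sqrt{n_h/8}\). Instability is governed by distance along chains, which
can be much smaller than distance over all menus at once.

\subsection{Cumulative offers and doctor optimality}

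A \emph{cumulative offer procedure} starts from \(Q=\emptyset\). In each round,
every hospital \(h\) sees the menu \(O(Q)_h\) and irrevocably adds some of its
contracts to \(Q\). Substitutable hospitals add \(R_h(O(Q))\). The other
hospitals may follow any deterministic rule based on the hospitals' choice
functions and the history of offers. The procedure stops after a round in which
\(Q\) does not change, and returns \(Y(Q)\).

\begin{proposition}[Cumulative offers]
\label{prop:COP}
Some cumulative offer procedure always returns an allocation with
\(\iota_h\leq2\sqrt{\kappa_hn_h}\) for every \(h\). For every cumulative offer
procedure and every \(m\geq2\), there is a many-to-one market with a hospital
\(h\) such that \(\kappa_h=1\), \(n_h=2m^2\), and the returned allocation has
\(\iota_h\geq m\).
\end{proposition}

\begin{proof}
Put \(\lambda_h:=\max\{1,\lceil\sqrt{\kappa_hn_h}\,\rceil\}\). Let \(h\) reject
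the batch \(R_h(O(Q))\setminus Q\) if it has at least \(\lambda_h\) elements,
and reject nothing otherwise. At termination,
\[
|R_h(O(Q))\setminus Q|\leq\lambda_h-1\leq\sqrt{\kappa_hn_h}.
\]
The set \(Q_h\) is a union of at most \(n_h/\lambda_h\) batches. Each batch was
rejected by \(C_h\) from a subset of the final menu, so at most \(\kappa_h\) of
its contracts lie outside \(R_h(O(Q))\). Hence,
\(|Q_h\setminus R_h(O(Q))|\leq\sqrt{\kappa_hn_h}\), and \eqref{eq:reduction}
gives the first claim. The second is proved in Appendix~\ref{app:examples}.
\end{proof}

Doctor-optimality is similarly fragile, even in markets that have exactly stable
allocations.

\begin{proposition}[No approximately doctor-optimal allocation]
\label{prop:optimal}
For every \(m\geq2\), there is a many-to-one market with a substitutable hospital
\(f\) and a hospital \(h\) with \(\kappa_h=1\) and \(n_h=2m^2\) that has the
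following property. For every admissible \(Y\) with
\(\iota_h(Y)+\iota_f(Y)<m/2\), there is a stable allocation that more than
\(m/2\) doctors strictly prefer to \(Y\).
\end{proposition}

The proof is in Appendix~\ref{app:examples}. In the markets of both
propositions, Theorem~\ref{thm:log} provides allocations whose instability is
\(O(\log m)\).

\section{Extensions of the existence theorem}
\label{sec:extensions}

\subsection{Unitary markets}

Suppose that all choice functions are unitary. A hospital that changes a
doctor's terms as its menu grows may have a large chain radius. With unitary
doctors, such changes need not be counted.

Say that a set \(Q\) \emph{misjudges} doctor \(d\) at a menu \(A\subseteq X_h\)
if either
\begin{enumerate}
\item[(a)] \(C_h(A)\) contains a contract with \(d\) that belongs to \(Q\); or
\item[(b)] \(C_h(A)\) contains no contract with \(d\), and
\(A_d\not\subseteq Q\).
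\end{enumerate}
The \emph{unilateral radius} \(\sigma_h\) is the least \(s\) such that, for all
menus \(A_1\subseteq\cdots\subseteq A_T\), there are
\(Q_1\subseteq\cdots\subseteq Q_T\subseteq X_h\) with \(Q_t\) misjudging at most
\(s\) doctors at \(A_t\). A misjudged doctor has a contract in
\(Q\sd R_h(A)\), so \(\sigma_h\leq\rho_h\).

The unilateral radius is zero if and only if
\begin{equation}
\label{eq:SAD}
d(C_h(B)\cap A)\subseteq d(C_h(A))
\qquad\text{whenever }A\subseteq B\subseteq X_h,
\end{equation}
where \(d(S)\) is the set of doctors in \(S\). Indeed, if \eqref{eq:SAD} holds,
let \(Q_t\) consist of the contracts \(x\) such that \(x\in A_u\) and
\(d(x)\notin d(C_h(A_u))\) for some \(u\leq t\). Then no doctor is misjudged. If
\eqref{eq:SAD} fails at a contract \(x\), then avoiding all misjudgments along
\(A\subseteq B\) would require \(x\in Q_1\setminus Q_2\). For unitary choice
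functions satisfying IRC, \eqref{eq:SAD} is equivalent to unilateral
substitutability; see \citet[Proposition~1]{Yang2026} and the attribution there.

\begin{theorem}[Approximate stability in unitary markets]
\label{thm:unitary}
If all choice functions are unitary, there is an admissible allocation \(Y\) such
that, for every hospital \(h\), the set \(C_h(\Gamma(Y))\sd Y_h\) involves at
most \(2\sigma_h\) doctors.
\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:existence}, choosing the sets \(Q_t^h\) from
the definition of \(\sigma_h\). We obtain \(t\), \(Q\), and \(\mu\). Put
\(Y:=Y(Q)\) and \(A:=O(Q)_h=\Gamma(Y)_h\), so that \(Y_h=A\setminus Q\). Let
\(d\) be a doctor involved in \(C_h(A)\sd Y_h\).

Suppose that \(C_h(A)\) contains a contract \(x\) with \(d\). If \(x\notin Q\),
then \(x\in Y_h\). By unitarity on both sides, \(x\) is then the only contract
with \(d\) in either set, contrary to the choice of \(d\). Hence, \(x\in Q\), and
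\(x\in\Phi_t(\mathbf S)\) with probability at least \(\frac12\).

Suppose instead that \(C_h(A)\) contains no contract with \(d\). Then \(Y_h\)
contains one, say \(y\in A\setminus Q\), and \(y\notin\Phi_t(\mathbf S)\) with
probability at least \(\frac12\).

In both cases, \(\Phi_t(\mathbf S)_h\) misjudges \(d\) at \(A\) with probability
at least \(\frac12\). It never misjudges more than \(\sigma_h\) doctors, so there
are at most \(2\sigma_h\) such doctors \(d\).
\end{proof}

The case in which every \(\sigma_h\) is zero is the existence part of
\citet[Theorem~1]{Yang2026}. We claim no converse here, since unilateral
substitutability is not necessary for existence in unitary markets
\citep{Hatfield2010}.

\subsection{Complementarities on both sides}

When all agents are substitutable and satisfy IRC, stable allocations are
described by a pair of opportunity sets that cover \(X\), from which the two
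sides make the same choice \citep{Fleiner2003,Hatfield2005}. An approximate
version of such a pair exists without any assumption on choices.

\begin{theorem}[Approximately supporting opportunity sets]
\label{thm:two-sided}
For arbitrary choice functions, there are \(A,B\subseteq X\) with \(A\cup B=X\)
such that \(Y:=A\cap B\) satisfies
\[
|C_h(A)\sd Y_h|\leq2\rho_h\quad\text{for all }h\in H,
\qquad
|C_d(B)\sd Y_d|\leq2\rho_d\quad\text{for all }d\in D.
\]
\end{theorem}

\begin{proof}
Let \(E\) consist of two disjoint copies of \(X\), and write its subsets as pairs
\((Q,A)\). Along an increasing sequence \((Q_t,A_t)\), the sets \(A_t\) increase
and the sets \(X\setminus Q_t\) decrease. Correct \(R_H(A_t)\), hospital by
hospital, to an increasing sequence \(Q_t'\subseteq A_t\). Correct
\(R_D(X\setminus Q_t)\), doctor by doctor and in reverse order, to a decreasing
sequence \(Q_t''\). Put \(\Phi_t:=(Q_t',X\setminus Q_t'')\).

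Let \((Q,A)\) be the set given by Lemma~\ref{lem:median}, and put
\(B:=X\setminus Q\). By \eqref{eq:median},
\[
|Q_h\sd R_h(A)|\leq2\rho_h,
\qquad
|(X_d\setminus A)\sd R_d(B)|\leq2\rho_d.
\]
Each \(x\in Q\) belongs to \(Q_t'\subseteq A\) with positive probability, so
\(A\cup B=X\). The stated bounds follow because \(Y_h=A_h\setminus Q_h\) and
\(Y_d=B_d\setminus(X_d\setminus A)\).
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The instability that a hospital can cause is determined, within a factor of two,
by how far its rejections are from monotone along increasing sequences of menus.
All hospitals can be held to their individual bounds at the same allocation. A
hospital that revives at most \(k\) of its \(n\) contracts costs order
\(k\log(2n/k)\) in the worst case, whereas cumulative offers and doctor-optimal
selection can cost order \(\sqrt n\) even when \(k=1\).

Our existence proof is topological. Proposition~\ref{prop:COP} shows that no
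cumulative offer procedure attains the logarithmic bound, and we do not know
whether some other polynomial-time algorithm does.

\appendix

\section{Necessity of the chain radius}
\label{app:necessity}

\begin{proof}[Proof of Theorem~\ref{thm:necessity}]
By the definition of \(\rho_h\), there are menus
\(A_1\subseteq\cdots\subseteq A_T\subseteq X_h\) for which no increasing sequence
\((Q_t)\) satisfies \(|Q_t\sd R_h(A_t)|<\rho_h\) for all \(t\).

For \(Q\subseteq X_h\), let \(\ell(Q)\) be the largest \(\ell\geq0\) for which
there are sets
\[
Q_1\subseteq\cdots\subseteq Q_\ell\subseteq Q
\qquad\text{with}\qquad
|Q_t\sd R_h(A_t)|<\rho_h\quad\text{for all }t\leq\ell.
\]
Then \(\ell(Q)<T\), and \(\ell\) is nondecreasing in \(Q\). Hence,
\(g(Q):=A_{\ell(Q)+1}\) is well defined and increasing in \(Q\). Moreover,
\begin{equation}
\label{eq:avoid}
|Q\sd R_h(g(Q))|\geq\rho_h
\qquad\text{for every }Q\subseteq X_h,
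\end{equation}
since otherwise \(Q\) itself would extend a longest sequence.

We now build the market. For each \(x\in X_h\), give doctor \(d(x)\) a contract
\(x^+\) with \(e\) and a contract \(x^-\) with \(f\). She chooses the best
available contract from each of her triples, ranked
\[
x^+\succ x\succ x^-,
\]
and treats different triples independently. For each \(x\in X_h\), add also a new
unit-demand doctor with contracts \(x'\succ x''\), where \(x'\) is with \(f\) and
\(x''\) is with \(e\). All these contracts are acceptable to their doctors.

For each \(x\), hospital \(f\) chooses \(x^-\) if it is available, and otherwise
chooses \(x'\) if it is available. Hospital \(e\) chooses every available
contract \(x''\). With \(Q(S):=\{x:x''\in S\}\), it chooses \(x^+\in S\) if and
only if \(x\notin g(Q(S))\).

The doctors and \(f\) take unions of unit-demand choices over disjoint sets of
contracts, so they are substitutable and satisfy IRC. Hospital \(e\) is
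substitutable because \(g\) is increasing. It satisfies IRC because removing
rejected contracts does not change \(Q(S)\). The last sentence of the theorem is
immediate from the construction.

Let \(Y\) be admissible with \(\iota_e(Y)=\iota_f(Y)=0\), and put
\[
A:=\Gamma(Y)_h,
\qquad
Q:=A\setminus Y_h.
\]
A contract belongs to \(\Gamma(Y)\) exactly when \(Y\) contains no better
contract from the same triple or pair. In particular, \(x^+\) and \(x'\) always
belong to \(\Gamma(Y)\). Using \(\iota_f(Y)=0\) in the third step, we obtain
\[
x\in Q
\iff x^+,x\notin Y
\iff x^-\in\Gamma(Y)
\iff x'\notin Y
\iff x''\in\Gamma(Y).
\]
Thus, \(Q(\Gamma(Y))=Q\). Using \(\iota_e(Y)=0\), we then obtain
\[
x\in A\iff x^+\notin Y\iff x\in g(Q).
\]
Hence, \(A=g(Q)\), and \eqref{eq:avoid} gives
\[
\iota_h(Y)=|C_h(A)\sd(A\setminus Q)|=|R_h(A)\sd Q|\geq\rho_h.
\qedhere
\]
\end{proof}

\section{Correction by halving}
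\label{app:halving}

\begin{proof}[Proof of Lemma~\ref{lem:halving}]
We use induction on \(j\). If \(j=1\), take every \(Q_t\) to be empty.

Let \(j\geq2\), and set \(R_0:=\emptyset\) and \(R_{T+1}:=E\). Let \(m\) be the
last index in \(\{0,\ldots,T\}\) with \(|R_m|\leq|E|/2\), and put
\[
M:=R_m,
\qquad
M':=R_m\cup R_{m+1}.
\]
Both \(M\) and \(E\setminus M'\) have at most \(2^{j-1}k\) elements.

For \(1\leq t\leq m\), apply the induction hypothesis inside \(M\) to the sets
\(R_t\cap M\). This gives increasing sets \(Q_t\subseteq M\) with
\[
|Q_t\sd R_t|\leq2(j-1)k+|R_t\setminus R_m|\leq2jk.
\]
For \(m<t\leq T\), apply it inside \(E\setminus M'\) to the sets
\(R_t\setminus M'\), and add \(M'\) to each resulting set. This gives increasing
sets \(Q_t\supseteq M'\) with
\[
|Q_t\sd R_t|\leq2(j-1)k+|R_m\setminus R_t|+|R_{m+1}\setminus R_t|\leq2jk.
\]
Since \(M\subseteq M'\), the whole sequence is increasing.
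\end{proof}

\section{The examples}
\label{app:examples}

All but one of the examples come from the same family. Given a finite set \(V\)
and a map \(J:2^V\to2^V\), the market \(\mathcal M(J)\) has hospitals \(h\) and
\(f\) and two unit-demand doctors for each \(v\in V\), with preferences
\[
\alpha_v:\ a_v\succ a_v'\succ\emptyset,
\qquad
\beta_v:\ b_v'\succ b_v\succ\emptyset.
\]
The contracts \(a_v,b_v\) are with \(h\), and \(a_v',b_v'\) are with \(f\). For
each \(v\), hospital \(f\) chooses \(a_v'\) if it is available, and otherwise
chooses \(b_v'\) if it is available. With \(Z(S):=\{v:b_v\in S\}\), hospital
\(h\) chooses
\[
C_h(S):=\{b_v:v\in Z(S)\}\cup\{a_v\in S:v\notin J(Z(S))\}.
\]
This choice is induced by a strict preference. The hospital first maximizes the
number of contracts \(b_v\), and given these contracts it values the \(a_v\)
additively. Thus, Assumption~\ref{ass:main} holds, \(f\) is substitutable,
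\(n_h=2|V|\), and
\[
\kappa_h=\max_{Z\subseteq Z'}|J(Z)\setminus J(Z')|.
\]

\begin{lemma}
\label{lem:ring}
In \(\mathcal M(J)\), every admissible \(Y\) satisfies
\[
\iota_h(Y)+\iota_f(Y)\geq|J(Z)\sd Z|,
\qquad\text{where }Z:=Z(\Gamma(Y)).
\]
If \(Z\subseteq V\) satisfies \(J(Z)=Z\), then
\(Y^Z:=\{a_v,b_v':v\notin Z\}\cup\{a_v',b_v:v\in Z\}\) is stable.
\end{lemma}

\begin{proof}
The contracts \(a_v\) and \(b_v'\) always belong to \(\Gamma(Y)\). If neither
belongs to \(C_H(\Gamma(Y))\sd Y\), then
\[
v\in J(Z)
\iff a_v\notin Y
\iff a_v'\in\Gamma(Y)
\iff b_v'\notin Y
\iff v\in Z.
\]
Hence, each \(v\in J(Z)\sd Z\) contributes to the instability at \(h\) or \(f\).

For the second claim, \(Y^Z\) is admissible and
\(\Gamma(Y^Z)=Y^Z\cup\{a_v,b_v':v\in Z\}\). When \(J(Z)=Z\), the hospitals choose
\(Y^Z\) from this set, and Proposition~\ref{prop:meaning} applies.
\end{proof}

\begin{proof}[Examples for Corollary~\ref{cor:characterization}]
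First let \(X_h=\{b,a_1,\ldots,a_{2r}\}\), with distinct doctors. Let \(h\)
choose its whole menu if the menu contains \(b\), and nothing otherwise. Then
\(\kappa_h=2r\), so \(\rho_h\geq r\). The substitutable function
\(S\mapsto S\cap\{b,a_1,\ldots,a_r\}\) differs from \(C_h\) by at most \(r\)
contracts on every menu. Applying Theorem~\ref{thm:existence} with this function
in place of \(C_h\) gives \(\omega_h\leq r\). Hence, \(\omega_h=\rho_h=r\).

Next let \(|V|=2r\) and \(J(Z):=V\setminus Z\). Lemma~\ref{lem:ring} gives
\(\omega_h\geq2r\). Given increasing menus \((A_t)\), number the elements of
\(V\) so that each \(Z(A_t)\) is an initial segment \(\{1,\ldots,j_t\}\). Put
\(Q_t:=\{a_v\in A_t:v\text{ is even}\}\). The set \(Q_t\sd R_h(A_t)\) contains
only contracts \(a_v\) with \(v\leq j_t\) even or with \(v>j_t\) odd. Its size is
therefore at most
\[
\lfloor j_t/2\rfloor+r-\lceil j_t/2\rceil\leq r.
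\]
Thus, \(\rho_h\leq r\). Since \(\omega_h\leq2\rho_h\), we have \(\rho_h=r\) and
\(\omega_h=2r\).
\end{proof}

\begin{proof}[Lower bound in Theorem~\ref{thm:log} and Corollary~\ref{cor:tarski}]
We define a map \(J_L\) on the subsets of a set \(V_L\) with \(2^L-1\) elements.
Let \(V_0\) be empty. For \(L\geq1\), let \(V_L\) consist of a new element \(w\)
and two disjoint copies \(V'\) and \(V''\) of \(V_{L-1}\), with corresponding
copies \(J'\) and \(J''\) of \(J_{L-1}\). Put
\[
J_L(Z):=
\begin{cases}
\{w\}\cup J'(Z\cap V') & \text{if }w\notin Z,\\
V'\cup J''(Z\cap V'') & \text{if }w\in Z.
\end{cases}
\]
The element \(w\) always belongs to \(J_L(Z)\sd Z\). By induction, the copy on
which \(J'\) or \(J''\) acts contributes at least \(L-1\) further elements.
Hence, \(|J_L(Z)\sd Z|\geq L\).

Now let \(Z\subseteq Z'\). If the two sets agree on \(w\), then
\(|J_L(Z)\setminus J_L(Z')|\leq1\) by induction. Otherwise,
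\(J_L(Z)\subseteq\{w\}\cup V'\) and \(J_L(Z')\supseteq V'\), so the difference is
exactly \(\{w\}\).

Let \(V\) consist of \(k\) disjoint copies of \(V_L\), and let \(J\) act as
\(J_L\) on each copy. Then
\[
\max_{Z\subseteq Z'}|J(Z)\setminus J(Z')|=k,
\qquad
|J(Z)\sd Z|\geq kL\quad\text{for all }Z.
\]
This proves the claim in Corollary~\ref{cor:tarski}. The claim in
Theorem~\ref{thm:log} follows from Lemma~\ref{lem:ring}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:far}]
Let \(V:=\mathbb F_q^2\). A \emph{line of slope} \(j\) is a set
\(\{(i,ji+c):i\in\mathbb F_q\}\). There are \(q^2\) such lines. Define
\[
J(Z):=
\begin{cases}
\emptyset & \text{if }Z=\emptyset,\\
\{i\}\times\mathbb F_q & \text{if }Z=\{(i,y)\},\\
V\setminus(\mathbb F_q\times\{j\}) & \text{if }|Z|\geq2\text{ and }Z\text{ lies on a line of slope }j,\\
V & \text{otherwise},
\end{cases}
\]
and let \(h\) be the hospital of \(\mathcal M(J)\). An increasing sequence of
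sets \(Z\) passes through these four cases in order, with at most one point
\((i,y)\) and at most one slope \(j\). If both occur, delete \(a_{(i,j)}\) from
the rejection sets at which \(Z\) is a single point. The rejection sets are then
increasing. This shows that \(\rho_h\leq1\) and \(\kappa_h\leq1\). A point and a
line through it show that \(C_h\) is not substitutable, so both measures equal
one.

Let \(C'\) be substitutable, and put
\(A(Z):=\{a_v:v\in V\}\cup\{b_v:v\in Z\}\). Consider a point \((i,y)\) on a line
\(\Lambda\) of slope \(j\). The function \(C_h\) rejects \(a_{(i,j)}\) from
\(A(\{(i,y)\})\) and chooses it from the larger menu \(A(\Lambda)\). Therefore,
\(C'\) and \(C_h\) disagree on this contract at one of these two menus.

There are \(q^3\) incident point--line pairs. Distinct lines through one point
have distinct slopes, and distinct points on one line have distinct first
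coordinates, so no disagreement is counted twice. Only \(2q^2\) menus are
involved. One of them therefore has at least \(q/2\) disagreements.
\end{proof}

In the two remaining proofs, \(V\) is the union of \(m\) disjoint blocks
\(B_1,\ldots,B_m\), each with \(m\) elements. A block is \emph{clean} for \(Z\)
if it is disjoint from \(Z\).

\begin{proof}[Lower bound in Proposition~\ref{prop:COP}]
Let \(i(Z)\) be the index of the first clean block, or \(m+1\) if there is none.
Define
\[
J(Z)\cap B_i:=
\begin{cases}
\emptyset & \text{if }i>i(Z),\\
B_i\setminus Z & \text{if }i<i(Z)\text{ and }|Z\cap B_i|=1,\\
B_i & \text{otherwise}.
\end{cases}
\]
If \(Z\subseteq Z'\), then \(i(Z)\leq i(Z')\). The set \(J(Z)\setminus J(Z')\)
can meet only the block with index \(i(Z)\), and it does so in at most one
element. Taking \(Z=\emptyset\) and \(Z'=\{v\}\) with \(v\in B_1\) shows that
\(\kappa_h=1\).

For a set \(U\) with one element in each block, modify \(\mathcal M(J)\) so that
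\(\beta_v\) finds \(b_v\) acceptable only if \(v\in U\). We choose \(U\) while
running the procedure. In the first round in which \(h\) rejects a contract
\(a_v\) with \(v\in B_i\), put one such \(v\) into \(U\). If this never happens
for a block, select its element arbitrarily. The resulting run is the run of the
procedure in the market defined by \(U\). Indeed, the acceptability of \(b_v\)
affects no offer until \(f\) rejects \(b_v'\), which happens only after \(h\) has
rejected \(a_v\).

Let \(Q\) be the final set of rejections, and put \(Y:=Y(Q)\) and
\(Z:=Z(O(Q))\). Since \(f\) rejects \(b_v'\) once \(a_v'\) is offered,
\[
Z=\{v\in U:a_v\in Q\}.
\]
If every block had a rejection, then \(Z=U\) and \(J(Z)=V\setminus U\). The \(m\)
contracts \(a_v\) with \(v\in U\) then belong to \(C_h(\Gamma(Y))\) but not to
\(Y\). Otherwise, the block with index \(i(Z)\) had no rejection. Its \(m\)
contracts \(a_v\) then belong to \(Y\) but not to \(C_h(\Gamma(Y))\). In both
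cases, \(\iota_h(Y)\geq m\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
Mark one element in each block. Let \(J(Z)\) contain every block that is not
clean. If at least two blocks are clean, let it also contain the marked element
of each clean block. For \(Z\subseteq Z'\), the set \(J(Z)\setminus J(Z')\) is
nonempty only if \(Z'\) has exactly one clean block and \(Z\) has more. It then
consists of the marked element of that block. Hence, \(\kappa_h=1\) in
\(\mathcal M(J)\).

Each set \(V\setminus B_i\) is a fixed point of \(J\). By Lemma~\ref{lem:ring},
the allocation \(Y^{V\setminus B_i}\) is stable, and it gives every doctor
\(\alpha_v\) with \(v\in B_i\) her first choice \(a_v\).

Let \(Y\) be admissible with \(\iota_h(Y)+\iota_f(Y)<m/2\), and put
\(Z:=Z(\Gamma(Y))\). Since \(|J(\emptyset)|=m\), Lemma~\ref{lem:ring} implies
that \(Z\neq\emptyset\). Thus, some block \(B_i\) is not clean, and
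\(C_h(\Gamma(Y))\) contains no contract \(a_v\) with \(v\in B_i\). Fewer than
\(m/2\) of these contracts can therefore belong to \(Y\). More than \(m/2\) of
the doctors \(\alpha_v\) with \(v\in B_i\) thus strictly prefer
\(Y^{V\setminus B_i}\) to \(Y\).
\end{proof}

\begin{thebibliography}{99}

\bibitem[Adachi(2000)]{Adachi2000}
Adachi, H. (2000). On a characterization of stable matchings.
\emph{Economics Letters} 68, 43--49.

\bibitem[Azevedo and Hatfield(2018)]{Azevedo2018}
Azevedo, E.~M., and J.~W. Hatfield (2018). Existence of equilibrium in large
matching markets with complementarities. Working paper.

\bibitem[Baclawski and Bj\"orner(1979)]{Baclawski1979}
Baclawski, K., and A. Bj\"orner (1979). Fixed points in partially ordered sets.
\emph{Advances in Mathematics} 31, 263--287.

\bibitem[Bando et~al.(2021)]{Bando2021}
Bando, K., T. Hirai, and J. Zhang (2021). Substitutes and stability for
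many-to-many matching with contracts. \emph{Games and Economic Behavior} 129,
503--512.

\bibitem[Che et~al.(2019)]{Che2019}
Che, Y.-K., J. Kim, and F. Kojima (2019). Stable matching in large economies.
\emph{Econometrica} 87, 65--110.

\bibitem[Echenique and Oviedo(2006)]{Echenique2006}
Echenique, F., and J. Oviedo (2006). A theory of stability in many-to-many
matching markets. \emph{Theoretical Economics} 1, 233--273.

\bibitem[Erg\"un et~al.(2000)]{Ergun2000}
Erg\"un, F., S. Kannan, S.~R. Kumar, R. Rubinfeld, and M. Viswanathan (2000).
Spot-checkers. \emph{Journal of Computer and System Sciences} 60, 717--751.

\bibitem[Etessami et~al.(2020)]{Etessami2020}
Etessami, K., C. Papadimitriou, A. Rubinstein, and M. Yannakakis (2020).
Tarski's theorem, supermodular games, and the complexity of equilibria.
\emph{Proceedings of ITCS 2020}. arXiv:1909.03210.

\bibitem[Fleiner(2003)]{Fleiner2003}
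Fleiner, T. (2003). A fixed-point approach to stable matchings and some
applications. \emph{Mathematics of Operations Research} 28, 103--126.

\bibitem[Gui\~naz\'u et~al.(2026)]{Guinazu2026}
Gui\~naz\'u, N., N. Juarez, P. Manasero, P. Neme, and J. Oviedo (2026).
Pseudo-substitutability: A maximal domain for pairwise stability in matching
markets with contracts. arXiv:2604.18299.

\bibitem[Hatfield and Kojima(2008)]{Hatfield2008}
Hatfield, J.~W., and F. Kojima (2008). Matching with contracts: Comment.
\emph{American Economic Review} 98, 1189--1194.

\bibitem[Hatfield and Kojima(2010)]{Hatfield2010}
Hatfield, J.~W., and F. Kojima (2010). Substitutes and stability for matching
with contracts. \emph{Journal of Economic Theory} 145, 1704--1723.

\bibitem[Hatfield and Kominers(2017)]{Hatfield2017}
Hatfield, J.~W., and S.~D. Kominers (2017). Contract design and stability in
many-to-many matching. \emph{Games and Economic Behavior} 101, 78--97.

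\bibitem[Hatfield and Milgrom(2005)]{Hatfield2005}
Hatfield, J.~W., and P.~R. Milgrom (2005). Matching with contracts.
\emph{American Economic Review} 95, 913--935.

\bibitem[Kakutani(1941)]{Kakutani1941}
Kakutani, S. (1941). A generalization of Brouwer's fixed point theorem.
\emph{Duke Mathematical Journal} 8, 457--459.

\bibitem[Kasuya(2021)]{Kasuya2021}
Kasuya, Y. (2021). Unilateral substitutability is necessary for doctor-optimal
stability. \emph{Economics Letters} 207.

\bibitem[Kawase and Iwasaki(2018)]{Kawase2018}
Kawase, Y., and A. Iwasaki (2018). Approximately stable matchings with budget
constraints. \emph{Proceedings of AAAI 2018}. arXiv:1711.07359.

\bibitem[Kelso and Crawford(1982)]{Kelso1982}
Kelso, A.~S., and V.~P. Crawford (1982). Job matching, coalition formation, and
gross substitutes. \emph{Econometrica} 50, 1483--1504.

\bibitem[Kojima et~al.(2013)]{Kojima2013}
Kojima, F., P.~A. Pathak, and A.~E. Roth (2013). Matching with couples:
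Stability and incentives in large markets. \emph{Quarterly Journal of Economics}
128, 1585--1632.

\bibitem[Nguyen and Vohra(2018)]{Nguyen2018}
Nguyen, T., and R. Vohra (2018). Near-feasible stable matchings with couples.
\emph{American Economic Review} 108, 3154--3169.

\bibitem[Roughgarden et~al.(2017)]{Roughgarden2017}
Roughgarden, T., I. Talgam-Cohen, and J. Vondr\'ak (2017). When are welfare
guarantees robust? \emph{Proceedings of APPROX/RANDOM 2017}.

\bibitem[Song et~al.(2026)]{Song2026}
Song, H., T. Nguyen, and Y.-S. Lin (2026). Matching with committee preferences.
arXiv:2602.19009.

\bibitem[Tarski(1955)]{Tarski1955}
Tarski, A. (1955). A lattice-theoretical fixpoint theorem and its applications.
\emph{Pacific Journal of Mathematics} 5, 285--309.

\bibitem[Yang(2026)]{Yang2026}
Yang, Y.-Y. (2026). Doctor-optimal stability in unitary many-to-many markets.
arXiv preprint, July 2026.

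\end{thebibliography}

\end{document}
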